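\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{ThmIntro}{Theorem}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Rem}[equation]{Remark}
\theoremstyle{definition}
\newtheorem*{Cont*}{Contents}
\renewcommand{\theenumi}{\alph{enumi}}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\id}{id}
\newcommand{\KK}{\mathsf{KK}}
\newcommand{\Cell}{\mathsf{Cell}}
\newcommand{\Cof}{\mathsf{Cof}}
\newcommand{\MMod}{\text{-}\mathsf{Mod}}
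\newcommand{\Rep}{\mathrm{R}}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}

\begin{document}

\title[Crossed products and equivariant KK-equivalences]{Crossed products do not detect\\ equivariant KK-equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every nontrivial finite group~$G$, we construct a separable exact $G$-C*-algebra which is nonzero in the equivariant Kasparov category, although its crossed products by all subgroups are KK-contractible. It comes from a Greenlees--May splitting of the entire Kasparov category with $|G|$ inverted, in which some factors contain no nonzero cell algebras. We also characterize the equivariant bootstrap class, and show that the dual of a compact Lie group has the strong Baum--Connes property, formulated by means of finite-dimensional actions, exactly when the group is connected.
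\end{abstract}

\maketitle

\section{Introduction and results}
\label{sec:intro}

Unless we say otherwise, $G$ is a finite group and $\KK^G$ is the Kasparov category of separable complex $G$-C*-algebras.

A map of $G$-spectra is an equivalence as soon as it is one on the fixed points of every subgroup. In Kasparov theory the role of fixed points is played by the crossed products $A\rtimes H$, and the known algebraic models are built from their K-theory. These include K\"ohler's universal coefficient theorem for groups of prime order~\cite{Koh10}, its extension to cyclic groups of squarefree order~\cite{MNa26}, the rational model of Bouc--Dell'Ambrogio--Martos~\cite{BDM24}, and the theorem of Meyer--Nadareishvili with only $|G|$ inverted~\cite{MNa24}. They describe the \emph{equivariant bootstrap class} $\Cell(G)$, the localizing subcategory generated by the algebras $\Cont(G/H)$, which has recently been identified with a category of modules in $G$-spectra~\cite{BuD26}. One would like to know whether crossed products control the rest of $\KK^G$ as well:
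\begin{itemize}
\item[(Q1)] If $f\in \KK^G(A,B)$ and $f\rtimes H$ is a KK-equivalence for every $H\leq G$, is $f$ invertible?
\item[(Q2)] If $A\rtimes H$ lies in the ordinary bootstrap class for every $H\leq G$, does $A$ lie in $\Cell(G)$?
\item[(Q3)] Let $\Cof(G)$ be the localizing subcategory generated by all $T\otimes B$, with $T$ a finite-dimensional $G$-C*-algebra and $B$ any separable C*-algebra with trivial action. Is $\Cof(G)=\KK^G$?
\end{itemize}

The equality in (Q3) makes sense for compact groups and compact quantum groups. It serves as a formulation of the strong Baum--Connes property for their duals in the presence of torsion; see \cite{Mey08}, \cite{Voi17} and the discussion in~\cite{AS21}. Meyer and Nest \cite{MN07} proved it for connected compact Lie groups with torsion-free fundamental group. For finite groups, Arano and Kubota \cite{AK18} showed that invertibility can be tested in $\KK^H$ for the cyclic subgroups~$H$. As far as we know, the three questions have remained open for every $G\neq 1$, including~$\bbZ/2$.

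Let us call $N\in\KK^G$ a \emph{phantom} if $N\rtimes H\cong 0$ in $\KK$ for all $H\leq G$. A phantom receives no nonzero maps from $\Cof(G)$, so a single nonzero phantom answers all three questions.

\begin{ThmIntro}[{cf.\ Theorem~\ref{Thm:nonzero}}]
\label{Thm:intro-phantom}
Every nontrivial finite group $G$ admits a separable exact $G$-C*-algebra which is a phantom and is nonzero in~$\KK^G$. Hence the answer to each of \textup{(Q1)}, \textup{(Q2)} and \textup{(Q3)} is negative.
\end{ThmIntro}

\begin{center} $***$ \end{center}

We find the phantoms by means of the splitting principle of~\cite{BDM24}, which extends results of Greenlees--May \cite{GM95} and Th\'evenaz--Webb~\cite{TW95}: once $|G|$ is inverted, a Mackey module over a Green functor amounts to the family of its Brauer quotients, viewed as modules over skew group rings. In \cite{BDM24} this is applied to the K-theory of cell algebras. We apply it to the bivariant groups $H\mapsto \KK^H(A,B)$ of arbitrary algebras.

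Only cyclic subgroups $H$ contribute. For these, the automorphisms by which $H$ acts on $A$ are themselves $H$-equivariant, so the Brauer quotient at $H$ carries an additional action of~$H$. This action is trivial for cell algebras. In general we can decompose it according to the order $d$ of the characters that occur.

Let $Q\subseteq\bbQ$ be a subring containing $|G|^{-1}$, and let $\KK^G_Q\subseteq \KK^G$ consist of the objects whose endomorphism ring is a $Q$-algebra. We write $\Cl(H)$ for the conjugacy class of~$H$ and $W_G(H)=N_G(H)/H$ for its Weyl group.

\begin{ThmIntro}[{cf.\ Theorems~\ref{Thm:splitting} and~\ref{Thm:nonzero}}]
\label{Thm:intro-splitting}
There is a decomposition of triangulated categories
\[
\KK^G_Q\;\simeq\prod_{\Cl(H),\ H\leq G \text{ cyclic}}\ \ \prod_{d \text{ divides } |H|}\cT_{H,d}
\]
in which every factor is nonzero. The factor $\cT_{H,1}$ is equivalent to the category of objects of $\KK$ equipped with an action of the skew group ring $Q[\zeta_{|H|}]\rtimes_c W_G(H)$. The product of the factors with $d>1$ is the category of all phantoms in~$\KK^G_Q$.
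\end{ThmIntro}

For instance, let $G=\bbZ/2$ act on $A$ by the automorphism~$\alpha$ and let $\chi$ be the sign character. The phantom part of $A$ is then the image of the idempotent
\[
\tfrac14\,(1-\chi)(1-[\alpha]).
\]
To prove that such idempotents can be nonzero, we use an equivariant and twisted form of the argument by which Skandalis \cite{Ska88} showed that the reduced C*-algebra of a lattice in $\mathrm{Sp}(n,1)$ is not K-nuclear.

\begin{center} $***$ \end{center}

The additional action is the only obstruction in (Q2) and (Q3), even for algebras on which $|G|$ is not invertible. For a cyclic group~$H$, let $U_H$ be the UHF algebra of type $|H|^\infty$ with trivial action, and let $e_H\in \Rep(H)[1/|H|]$ be the idempotent of the representation ring whose character is the indicator function of the generators of~$H$.

\begin{ThmIntro}[{cf.\ Section~\ref{sec:criterion}}]
\label{Thm:intro-criterion}
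A separable $G$-C*-algebra $(A,\alpha)$ lies in $\Cof(G)$ if and only if, for every cyclic $H\leq G$ and every $h\in H$,
\begin{equation}\label{eq:condition}
e_H\cdot[\alpha_h\otimes \id]=e_H\cdot\id \quad\text{in } \KK^H(A\otimes U_H,A\otimes U_H).
\end{equation}
It lies in $\Cell(G)$ if and only if, in addition, $A\rtimes H$ lies in the bootstrap class for every cyclic $H\leq G$.
\end{ThmIntro}

Lastly, combining Theorem~\ref{Thm:intro-phantom} with the theorem of Meyer and Nest, we answer (Q3) for all compact Lie groups.

\begin{ThmIntro}[{cf.\ Section~\ref{sec:Lie}}]
\label{Thm:intro-Lie}
A compact Lie group $G$ satisfies $\Cof(G)=\KK^G$ if and only if it is connected.
\end{ThmIntro}

\begin{Rem}
The phantoms we construct are not $\KK^G$-equivalent to nuclear algebras, and we do not settle the three questions under a nuclearity hypothesis. By Theorem~\ref{Thm:intro-criterion}, the nuclear case of (Q3) asks exactly whether \eqref{eq:condition} holds for all nuclear~$A$.
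\end{Rem}

\begin{Rem}
Balmer and Dell'Ambrogio \cite[Ch.\,7]{BD20} show that the crossed Burnside ring acts on the values of any Mackey 2-functor, so that its idempotents decompose them. Our idempotents are of this kind. What is specific to Kasparov theory is the identification of the factors and the fact that none of them vanishes.
\end{Rem}

\begin{Cont*}
Section~\ref{sec:KK} collects what we need from KK-theory. We split $\KK^G_Q$ in Section~\ref{sec:Brauer} and show in Section~\ref{sec:Kazhdan} that the factors are nonzero, which gives Theorems~\ref{Thm:intro-phantom} and~\ref{Thm:intro-splitting}. Theorems~\ref{Thm:intro-criterion} and~\ref{Thm:intro-Lie} are proved in Sections~\ref{sec:criterion} and~\ref{sec:Lie}.
\end{Cont*}

\section{Equivariant Kasparov categories}
\label{sec:KK}

We write $\otimes$ for the minimal tensor product and $\bbK(\cH)$ for the compact operators on~$\cH$. A \emph{localizing} subcategory is a triangulated subcategory closed under countable coproducts; it is then closed under retracts.

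\begin{Rec}[{see \cite{MN06}, \cite{Del14}}]
\label{Rec:KK}
The category $\KK^G$ is tensor triangulated and has countable coproducts, so its idempotents split. Composition and tensor product are bilinear over $\Rep(G)=\KK^G(\bbC,\bbC)$. Restriction, induction, crossed products and trivial actions define triangulated functors which preserve coproducts. The functor $\Ind_H^G$ is both left and right adjoint to $\Res^G_H$, and there is a projection formula $\Ind_H^G(Y\otimes\Res^G_HA)\cong \Ind_H^G(Y)\otimes A$. We often omit $\Res$ from the notation. If $B$ has trivial action, the Green--Julg theorem gives natural isomorphisms
\begin{equation}\label{eq:GJ}
\KK^G(\Cont(G/H)\otimes B,A)\cong\KK^H(B,A)\cong \KK(B,A\rtimes H).
\end{equation}

We also need the universal property \cite{Tho98}, \cite{Mey00}. A functor from separable $G$-C*-algebras to an additive category factors uniquely through an additive functor on $\KK^G$ if it is homotopy invariant, split exact and \emph{stable}. The last condition means that it inverts $B\otimes\bbK(\cH_1)\to B\otimes\bbK(\cH_1\oplus\cH_2)$ for all nonzero separable $G$-Hilbert spaces $\cH_1,\cH_2$.
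\end{Rec}

\begin{Rec}
\label{Rec:cell}
The categories $\Cell(G)$ are preserved by tensor products, restriction and induction~\cite{Del14}. By \cite[Cor.\,3.3]{MNa24}, which rests on~\cite{AK18}, the algebras $\Cont(G/H)$ with $H$ \emph{cyclic} generate the equivariant bootstrap class of~\cite{DEM14}. That class contains all separable $G$-C*-algebras of type~I, and it therefore equals $\Cell(G)$.

It follows that $\Cof(G)$ is generated by the algebras $\Cont(G/H)\otimes B$ with $B$ trivial, and that it too is preserved by tensor products, restriction and induction. By~\eqref{eq:GJ}, the phantoms are exactly the objects which receive no nonzero map from $\Cof(G)$.
\end{Rec}

\begin{Not}
For a subring $Q\subseteq\bbQ$, put $\Rep_Q(H)=Q\otimes_\bbZ\Rep(H)$ and call the objects of $\KK^G_Q$ \emph{$Q$-local}. Let $U_Q$ be the UHF algebra with $(K_0(U_Q),[1])=(Q,1)$, where $U_\bbZ=\bbC$. In $\KK$ it is the homotopy colimit of a sequence of copies of $\bbC$ along integers which are units in~$Q$. Hence $A\otimes U_Q$ is $Q$-local for every~$A$, and $A\cong A\otimes U_Q$ if $A$ is $Q$-local. Note that $U_H=U_{\bbZ[1/|H|]}$.
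\end{Not}

If an abelian group $H$ acts on $A$ by~$\alpha$, each $\alpha_h$ is an equivariant automorphism and has a class $[\alpha_h]\in\KK^H(A,A)$.

\begin{Lem}
\label{Lem:central}
Let $H$ be a finite abelian group.
\begin{enumerate}
\item For each $h\in H$, the classes $[\alpha_h]$ form a natural automorphism of the identity functor of $\KK^H$ which commutes with suspension.
\item The morphism $\sum_{h\in H}[\alpha_h]\in \KK^H(A,A)$ factors through the algebra $A\rtimes H$ equipped with the trivial action.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Represent $f\in\KK^H((A,\alpha),(B,\beta))$ by a cycle on a Hilbert module $\mathcal E$ whose operator is $H$-invariant. The map $\mathcal E\otimes_{\beta_h}B\to \mathcal E$, $\xi\otimes b\mapsto (h\xi)b$, is an isomorphism from a cycle for $[\beta_h]\circ f$ to a cycle for $f\circ[\alpha_h]$. It is equivariant because $H$ is abelian. The statement about suspension is clear.

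(b) Let $u_h$ be the canonical unitary multipliers of $A\rtimes H$, and let $H$ act on $A\rtimes H$ by $\mathrm{Ad}(u_h)$. This action is exterior equivalent to the trivial one, so the two define isomorphic objects of~$\KK^H$. As $H$ is abelian, $\mathrm{Ad}(u_h)(au_k)=\alpha_h(a)u_k$. Therefore the inclusion $A\to A\rtimes H$ and the regular representation
\[
A\rtimes H\longrightarrow A\otimes\End(\ell^2H),\qquad au_k\longmapsto\sum_{s\in H}\alpha_{s^{-1}}(a)\otimes E_{s,k^{-1}s},
\]
are both equivariant, where the $E_{s,t}$ are matrix units and $H$ acts on the target by $\alpha\otimes\id$. Their composite is $a\mapsto\mathrm{diag}(\alpha_{s^{-1}}(a))_s$, whose class is $\sum_h[\alpha_h]$.
\end{proof}

By part~(a), the commutative group ring $\Rep_Q(H)[H]$ acts on the objects of $\KK^H_Q$ by natural endomorphisms. We use the same symbol for an element of this ring and for the endomorphisms it induces.

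\section{Brauer quotients of Kasparov groups}
\label{sec:Brauer}

In this section $Q\subseteq \bbQ$ is a subring containing~$|G|^{-1}$.

\begin{Rec}
\label{Rec:BDM}
Let $R$ be a Green functor for $G$ with values in $Q$-algebras. The \emph{Brauer quotient} of a Mackey $R$-module $M$ at $H$ is
\[
\overline M(H)=M(H)\Big/\sum_{K\lneq H}\ind_K^HM(K).
\]
It is a module over the skew group ring $\overline R(H)\rtimes_cW_G(H)$ of the conjugation action~$c$. By \cite[Thm.\,1 and \S4]{BDM24}, the functor $M\mapsto(\overline M(H))_{\Cl(H)}$ is an equivalence onto the product of these module categories, and the map
\begin{equation}\label{eq:Brauer-hom}
M(G)\longrightarrow\prod_{\Cl(H)}\overline M(H)^{W_G(H)},\qquad m\longmapsto([\res^G_Hm])_H
\end{equation}
is bijective. The latter fact goes back to Th\'evenaz~\cite{The88}.
\end{Rec}

\begin{Rec}
\label{Rec:RQ}
We take for $R$ the Green functor $H\mapsto\Rep_Q(H)$. If $H$ is not cyclic then $\overline{R}(H)=0$ by Artin's induction theorem, so $\overline M(H)=0$ for every~$M$. If $H$ is cyclic, comparing characters gives
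\begin{equation}\label{eq:eH}
\res^H_Ke_H=0\quad(K\lneq H),\qquad 1-e_H=\sum_{K\lneq H}[H:K]^{-1}\ind_K^H(e_K).
\end{equation}
The second formula shows inductively that $e_H$ lies in $\Rep(H)[1/|H|]$. Together with the Frobenius relations, \eqref{eq:eH} identifies $\overline M(H)$ with $e_HM(H)$. In particular $S_H:=e_H\Rep_Q(H)\cong Q[\zeta_{|H|}]$ is the Brauer quotient of~$R$. We put
\[
E_H:=S_H\rtimes_cW_G(H).
\]
\end{Rec}

\begin{Rec}
\label{Rec:MAB}
For $A,B\in\KK^G$, the groups $M_{A,B}(H):=\KK^H(A,B)$ form a Mackey module over the representation Green functor, naturally in $A$ and~$B$; see \cite{BD20} and \cite[Ex.\,12.20]{Del22}. Restrictions are the usual ones. Conjugation by $g$ transports a cycle along $H\cong{}^gH$ and composes it with the actions of $g^{-1}$ on $A$ and of $g$ on~$B$. The induction of $f\in\KK^K(A,B)$ is the composite
\[
A\longrightarrow\Ind_K^HA\xrightarrow{\ \Ind_K^Hf\ }\Ind_K^HB\longrightarrow B,
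\]
where the outer maps are a unit and a counit of the two adjunctions.
\end{Rec}

For $A,B\in\KK^G_Q$, the bijection \eqref{eq:Brauer-hom} now reads
\begin{equation}\label{eq:Hom}
\KK^G(A,B)\overset{\sim}{\longrightarrow}\prod_{\Cl(H),\ H\text{ cyclic}}\big(e_H\KK^H(A,B)\big)^{W_G(H)},\qquad f\longmapsto(e_H\res^G_Hf)_H .
\end{equation}
This map preserves composition, so we can use it to construct idempotents.

\begin{Def}
\label{Def:factors}
Let $H\leq G$ be cyclic and let $d$ divide~$|H|$. Summing over the characters $\psi$ of $H$ of order~$d$, set
\[
\varepsilon_{H,d}:=\frac1{|H|}\sum_{h\in H}\Big(\sum_{\psi}\psi(h)^{-1}\Big)h .
\]
The inner sums are integers. The $\varepsilon_{H,d}$ are orthogonal idempotents of $\bbZ[1/|H|][H]$ with sum~$1$, and each is fixed by all automorphisms of~$H$. Since $c_g[\alpha_h]=[\alpha_{ghg^{-1}}]$, the endomorphism $e_H\varepsilon_{H,d}$ of any $A\in\KK^G_Q$ is $W_G(H)$-invariant. Let
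\[
\pi_{H,d}\in\KK^G(A,A)
\]
be the element whose image under \eqref{eq:Hom} is $e_H\varepsilon_{H,d}$ at $\Cl(H)$ and zero elsewhere. Let $\cT_{H,d}\subseteq\KK^G_Q$ be the full subcategory of objects on which $\pi_{H,d}=\id$.
\end{Def}

\begin{Def}
\label{Def:Br}
Let $E_H\MMod(\KK)$ be the category of objects $V\in\KK$ with a unital ring map $E_H\to\KK(V,V)$; its morphisms are the KK-classes commuting with the actions. For $A\in\KK^G_Q$, consider the functor
\[
B\longmapsto\overline{M_{B,A}}(H)=e_H\KK^H(B,A)
\]
from $\KK^\op$ to $E_H$-modules, where $B$ has trivial action. By \eqref{eq:GJ} it is represented by a retract $\Br_H(A)$ of $A\rtimes H$, on which $E_H$ acts by the Yoneda lemma. This defines
\[
\Br_H\colon\KK^G_Q\longrightarrow E_H\MMod(\KK).
\]
\end{Def}

\begin{Thm}
\label{Thm:splitting}
The category $\KK^G_Q$ is the product of its triangulated subcategories $\cT_{H,d}$, where $H$ runs through the cyclic subgroups up to conjugacy and $d$ through the divisors of~$|H|$. Moreover:
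\begin{enumerate}
\item $\Br_H$ restricts to an equivalence $\cT_{H,1}\simeq E_H\MMod(\KK)$.
\item An object of $\KK^G_Q$ is a phantom if and only if its components in all the $\cT_{H,1}$ are zero.
\end{enumerate}
\end{Thm}

\begin{Rem}
For $Q=\bbQ$, a $Q$-local object of the bootstrap class is the same thing as a countable $\bbZ/2$-graded vector space. Restricting (a) to such objects gives back the module categories which model rational cell algebras in~\cite{BDM24}.
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{Thm:splitting}]
By Lemma~\ref{Lem:central}(a) and the injectivity of~\eqref{eq:Hom}, the $\pi_{H,d}$ are natural in~$A$, commute with suspension, and are orthogonal idempotents with sum~$\id_A$. As idempotents split, we obtain the product decomposition.

Next we describe the objects of $\cT_{H,1}$. For a $Q$-local $B$ with trivial action, let $e_HB\in\KK^H$ be the image of $e_H$ on~$B$, and put
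\[
P_H(B):=\Ind_H^G(e_HB).
\]
Let $K\leq G$ be cyclic. The restriction of $P_H(B)$ to $K$ is the sum, over the double cosets $KgH$, of the objects obtained by restricting ${}^g(e_HB)$ to $K\cap{}^gH$ and inducing up to~$K$. By~\eqref{eq:eH}, the object $e_HB$ vanishes on proper subgroups of~$H$, and $e_K$ acts as zero on objects induced from proper subgroups of~$K$. Hence $e_K$ acts as zero on $P_H(B)$ unless $K$ is conjugate to~$H$, and
\begin{equation}\label{eq:PH}
e_H\Res^G_HP_H(B)\cong\bigoplus_{w\in W_G(H)}{}^w(e_HB).
\end{equation}
Each summand is a retract of an algebra with trivial action, so $\varepsilon_{H,1}$ is the identity on it. By \eqref{eq:Hom} we conclude that $P_H(B)\in\cT_{H,1}$.

Conversely, let $A\in\KK^G_Q$ and $x=e_H\varepsilon_{H,1}\in\KK^H(A,A)$. By the Mackey formula and~\eqref{eq:eH}, the element $e_K\res^G_K\ind_H^G(x)$ is zero unless $K$ is conjugate to~$H$, and for $K=H$ it equals $\sum_wc_w(x)=|W_G(H)|\,x$. Thus
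\[
\pi_{H,1}=|W_G(H)|^{-1}\ind_H^G(x).
\]
By Lemma~\ref{Lem:central}(b), $x$ factors through $e_HB$ for $B=A\rtimes H$. So $\pi_{H,1}$ factors through $P_H(B)$. We have shown that $\cT_{H,1}$ consists exactly of the retracts of the objects $P_H(B)$.

Let us prove~(a). There are natural bijections
\begin{equation}\label{eq:adj}
\KK^G(P_H(B),A)\cong e_H\KK^H(B,A)\cong\KK(B,\Br_HA).
\end{equation}
Let $\eta\colon B\to\Br_HP_H(B)$ correspond to the identity of $P_H(B)$; in the middle group it is the projection $B\to e_HB$ followed by the inclusion of the summand $w=1$ of~\eqref{eq:PH}. Since $E_H$ is free of finite rank over~$Q$, there is a free module $E_H\otimes B$ in $E_H\MMod(\KK)$, whose underlying object is a finite sum of copies of~$B$. We claim that the module map $E_H\otimes B\to\Br_HP_H(B)$ extending $\eta$ is invertible.

Applying $\KK(B',-)$ to it and using \eqref{eq:PH}, we obtain an $E_H$-linear map
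\[
E_H\otimes_Q\KK(B',B)\longrightarrow\bigoplus_{w\in W_G(H)}\KK^H\big(B',{}^w(e_HB)\big).
\]
For trivial actions we have $\KK^H(B',B)=\Rep(H)\otimes_\bbZ\KK(B',B)$. So the map sends $S_H\otimes_Q\KK(B',B)$ bijectively onto the summand $w=1$. Conjugation by $w$ carries that summand bijectively onto the one indexed by~$w$, and $E_H=\bigoplus_wwS_H$. The claim follows by the Yoneda lemma.

By the claim, composing with $\eta$ identifies module maps $\Br_HP_H(B)\to\Br_HA$ with $\KK(B,\Br_HA)$. Comparing with~\eqref{eq:adj}, we see that $\Br_H$ is bijective on morphisms out of $P_H(B)$, hence also on morphisms out of its retracts. Thus $\Br_H$ is fully faithful on $\cT_{H,1}$.

Now let $V\in E_H\MMod(\KK)$; its underlying object is $Q$-local. The ring $E_H$ is a quotient of the group algebra over $Q$ of $\widehat H\rtimes W_G(H)$, a group whose order $|N_G(H)|$ is invertible in~$Q$. Averaging the obvious section of the action map $E_H\otimes V\to V$ over this group gives an $E_H$-linear section. So $V$ is the image of an idempotent on $E_H\otimes V\cong\Br_HP_H(V)$. By full faithfulness this idempotent lifts to $P_H(V)$, where its image is a preimage of~$V$. This proves~(a).

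For~(b), let $A\in\cT_{H,d}$ with $d>1$, and let $B$ have trivial action. We check that all Brauer quotients of $M_{B,A}$ vanish. If $K$ is cyclic and not conjugate to~$H$, then $e_K$ acts as zero on~$A$. If $f\in e_H\KK^H(B,A)$, then
\[
f=\varepsilon_{H,d}\circ f=f\circ\varepsilon_{H,d}=0,
\]
because $\varepsilon_{H,d}$ acts on $B$ through its augmentation, which is zero. By Recollection~\ref{Rec:BDM}, $M_{B,A}=0$. Hence $\KK(B,A\rtimes K)=0$ for every subgroup $K\leq G$ and every~$B$, and $A$ is a phantom. Conversely, a phantom receives no nonzero map from any $P_H(B)$, by \eqref{eq:GJ} and~\eqref{eq:adj}, so its component in $\cT_{H,1}$ is zero.
\end{proof}

\section{Detecting the phantom factors}
\label{sec:Kazhdan}

We now exhibit one algebra which has a nonzero component in every factor.

\begin{Lem}
\label{Lem:lattice}
For some $n\geq2$ there is a cocompact lattice $\Lambda\leq\mathrm{Sp}(n,1)$, with an action of $G$ by group automorphisms, such that the twisted conjugacy class
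\[
\{\,g(x)\,z\,x^{-1}\mid x\in\Lambda\,\}\qquad(g\in G,\ z\in\Lambda)
\]
is infinite unless $g=1$ and $z=1$.
\end{Lem}

\begin{proof}
We use standard facts on lattices, for which see~\cite{Mor15}. Embed $G$ in a symmetric group $S_n$ with $n\geq 2$. Realize $\mathrm{Sp}(n,1)$ as the isometry group of the quaternionic form
\[
|x_1|^2+\dots+|x_n|^2-\sqrt2\,|x_{n+1}|^2 .
\]
Let $\mathcal O$ be the $\bbZ[\sqrt2]$-span of $1,i,j,k$, and put $\Gamma=\mathrm{Sp}(n,1)\cap\mathrm{GL}_{n+1}(\mathcal O)$. The Galois conjugate form is definite, so $\Gamma$ is a cocompact lattice. It contains $G$ as a group of permutation matrices. By Selberg's lemma, $\Gamma$ has a torsion-free normal subgroup $\Lambda$ of finite index. We let $G$ act on it by conjugation.

If the twisted class of $z$ is finite, then $g^{-1}z$ commutes with a subgroup of finite index in~$\Lambda$. By the Borel density theorem it is central in $\mathrm{Sp}(n,1)$, so $z=\pm g$. Then $z$ has finite order, whence $z=1$. Since $-1$ is not a permutation matrix, $g=1$.
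\end{proof}

For the rest of the section we fix such a $\Lambda$ and write
\[
D:=C^*_r(\Lambda),
\]
with canonical unitaries $\lambda_x$ and with the $G$-action $\alpha_g(\lambda_x)=\lambda_{g(x)}$.

\begin{Rec}
\label{Rec:Skandalis}
The group $\Lambda$ is infinite and hyperbolic, so $D$ is exact \cite[Ch.\,5]{BO08}. We need the same two properties of $\Lambda$ as Skandalis.
\begin{enumerate}
\item It has property~(T) \cite{BHV08}. Hence the full group C*-algebra contains the \emph{Kazhdan projection}~$p$, which acts in every unitary representation as the projection onto the invariant vectors. This description shows that $p$ is fixed by all automorphisms of~$\Lambda$.
\item It has the Akemann--Ostrand property (\cite[\S4]{Ska88}; see also \cite[Ch.\,15]{BO08}). This says that the representation
\[
\sigma\colon D\otimes_{\max}D\longrightarrow\mathbb B(\ell^2\Lambda),\qquad\sigma(\lambda_x\otimes\lambda_y)\delta_z=\delta_{xzy^{-1}},
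\]
maps the kernel of $D\otimes_{\max}D\to D\otimes D$ into $\bbK(\ell^2\Lambda)$.
\end{enumerate}
\end{Rec}

Let $H\leq G$ be an abelian subgroup. For a separable $H$-C*-algebra $B$, put
\[
J(B):=\ker\big(B\otimes_{\max}D\longrightarrow B\otimes D\big),
\]
with the diagonal action of~$H$.

\begin{Lem}
\label{Lem:J}
The construction $J$ induces an $\Rep(H)$-linear functor $\KK^H\to\KK^H$ which vanishes on nuclear algebras. For nuclear $C$ there is a natural isomorphism $J(B\otimes C)\cong J(B)\otimes C$.
\end{Lem}

\begin{proof}
The vanishing is the definition of nuclearity. Tensoring with a nuclear $C$ is exact and commutes with both $-\otimes_{\max}D$ and $-\otimes D$, which gives the natural isomorphism at the level of $H$-C*-algebras. Taking $C=\Cont([0,1])$ and $C=\bbK(\cH)$ shows that $J$, viewed as a functor to $\KK^H$, is homotopy invariant and stable. Both tensor products with $D$ preserve split extensions, and the comparison map between them is onto. By the nine lemma, $J$ preserves split extensions too. So $J$ extends to an additive functor on $\KK^H$ by the universal property, and the isomorphism stays natural by the uniqueness of such extensions.

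The ring $\Rep(H)$ is spanned by the characters $\chi$ of~$H$. The morphism $\chi\cdot\id_B$ is the composite of one of the two corner embeddings $B\to B\otimes\End(\bbC\oplus\chi)$ with the inverse of the other. The functor $J$ takes these to the corner embeddings of $J(B)$, so it is $\Rep(H)$-linear.
\end{proof}

\begin{Prop}
\label{Prop:trace}
Let $H\leq G$ be abelian and let $Q\subseteq\bbQ$ be any subring. There is an $\Rep_Q(H)$-linear map
\[
\tau\colon\KK^H(D\otimes U_Q,D\otimes U_Q)\longrightarrow\Rep_Q(H)
\]
such that $\tau(f)=0$ whenever $J(f)=0$, and
\[
\tau([\alpha_h\otimes\id])=\begin{cases}1&\text{if }h=1,\\0&\text{if }h\in H\smallsetminus\{1\}.\end{cases}
\]
\end{Prop}

\begin{proof}
Let $q\in D\otimes_{\max}D$ be the image of the Kazhdan projection under the unitary representation $x\mapsto\lambda_x\otimes\lambda_x$. The algebra $D\otimes D$ acts faithfully on $\ell^2(\Lambda\times\Lambda)$, where this representation has no nonzero invariant vector because $\Lambda$ is infinite. Hence $q\in J(D)$. As $p$ is fixed by automorphisms, $q$ is fixed by the diagonal action. So $q\otimes1$ defines an equivariant $*$-homomorphism $\bbC\to J(D)\otimes U_Q=J(D\otimes U_Q)$.

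Let $H$ act on $\ell^2\Lambda$ by $h\delta_z=\delta_{h(z)}$. Then $\sigma$ is equivariant, and by Recollection~\ref{Rec:Skandalis}(b) it restricts to a map $J(D)\to\bbK(\ell^2\Lambda)$. Define $\tau(f)$ to be the composite
\[
\bbC\xrightarrow{\ q\otimes1\ }J(D)\otimes U_Q\xrightarrow{\ J(f)\ }J(D)\otimes U_Q\xrightarrow{\ \sigma\otimes\id\ }\bbK(\ell^2\Lambda)\otimes U_Q ,
\]
which is an element of $\KK^H(\bbC,\bbK(\ell^2\Lambda)\otimes U_Q)\cong\Rep_Q(H)$. By Lemma~\ref{Lem:J}, $\tau$ is $\Rep(H)$-linear, hence $\Rep_Q(H)$-linear.

For $f=[\alpha_h\otimes\id]$ all three arrows are $*$-homomorphisms, and $\tau(f)$ is the class of the projection $\sigma((\alpha_h\otimes\id_D)(q))\otimes 1$. Its first factor is the image of $p$ in the permutation representation
\[
x\cdot\delta_z=\delta_{h(x)zx^{-1}}
\]
of $\Lambda$ on $\ell^2\Lambda$. It therefore projects onto the closed span of the indicator functions of the finite orbits. By Lemma~\ref{Lem:lattice}, this space is zero if $h\neq1$. If $h=1$ it is $\bbC\delta_1$, the trivial representation of~$H$.
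\end{proof}

\begin{Thm}
\label{Thm:nonzero}
Suppose $|G|^{-1}\in Q$. Every factor $\cT_{H,d}$ contains an exact $G$-C*-algebra which is not isomorphic in $\KK^G$ to any nuclear one. In particular $\cT_{H,d}\neq0$.
\end{Thm}

\begin{proof}
Let $N\in\cT_{H,d}$ be the image of $\pi_{H,d}$ on $D\otimes U_Q$. The coefficient of $1\in H$ in $\varepsilon_{H,d}$ is $\varphi(d)/|H|$, where $\varphi$ is Euler's function. So Proposition~\ref{Prop:trace} gives
\[
\tau(e_H\res^G_H\pi_{H,d})=\tau(e_H\varepsilon_{H,d})=\frac{\varphi(d)}{|H|}\,e_H\neq0 .
\]
Thus the idempotent $J(\res^G_H\pi_{H,d})$ is nonzero, and so is its image $J(\Res^G_HN)$. By Lemma~\ref{Lem:J}, $N$ is not isomorphic to a nuclear algebra.

Since $N$ is a retract of the exact algebra $D\otimes U_Q$, it remains to see that the objects isomorphic to exact algebras form a localizing subcategory. They are closed under suspension and countable sums. Every class in $\KK^G_1(A,B)$ comes from an extension of $A$ by some $B\otimes\bbK(\cH)$ with an equivariant completely positive contractive section, and this extension gives a distinguished triangle~\cite{MN06}. Its middle term is exact if $A$ and $B$ are, because exactness passes to locally split extensions \cite[\S3.9]{BO08}. So these objects are closed under cones.
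\end{proof}

Theorems~\ref{Thm:splitting} and~\ref{Thm:nonzero} together give Theorem~\ref{Thm:intro-splitting}. For Theorem~\ref{Thm:intro-phantom}, take any cyclic subgroup $H\neq1$ and $d=|H|$. The resulting phantom $N$ is nonzero, hence lies outside $\Cof(G)$ and $\Cell(G)$, and $0\to N$ is a counterexample to~(Q1).

\section{Recognizing cell algebras}
\label{sec:criterion}

To pass from the splitting to an integral statement, we use that the order of a cyclic group is automatically invertible away from its proper subgroups.

\begin{Lem}
\label{Lem:Euler}
Let $H$ be cyclic, and suppose $Y\in\KK^H$ restricts to zero on every proper subgroup. Then $Y$ is $\bbZ[1/|H|]$-local and $e_H$ acts on it as the identity.
\end{Lem}

\begin{proof}
Let $\ell$ be a prime dividing $|H|$, and let $\chi$ be a character of order $\ell$ with kernel~$K$. The unit circle $S(\chi)$ is a finite $H$-CW-complex with all isotropy groups equal to~$K$, and $Y\otimes\Cont(H/K)\cong\Ind_K^H\Res^H_KY\cong0$. Hence $Y\otimes\Cont(S(\chi))\cong0$. By equivariant Bott periodicity, $\Cont(S(\chi))$ is a cone of the Euler class $1-\chi\in\Rep(H)$. So $1-\chi$ is invertible on~$Y$. As $(1-\chi)^\ell\in\ell\,\Rep(H)$, so is~$\ell$. Finally, $1-e_H$ acts as zero by \eqref{eq:eH} and the Frobenius relation.
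\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:intro-criterion}]
For a given cyclic~$H$, condition \eqref{eq:condition} holds for all $h\in H$ exactly when the natural idempotent $e_H(1-\varepsilon_{H,1})$ vanishes on $A\otimes U_H$. The objects of $\KK^H_{\bbZ[1/|H|]}$ on which it vanishes are those with no nonzero map to an object on which it is the identity. So the $A$ satisfying \eqref{eq:condition} form a localizing subcategory of~$\KK^G$.

A generator $\Cont(G/L)\otimes B$ of $\Cof(G)$ restricts to a sum of algebras $\Cont(H/K)\otimes B$. After tensoring with~$U_H$, the idempotent $e_H$ vanishes on those with $K\neq H$, and $1-\varepsilon_{H,1}$ vanishes on those with $K=H$. Hence \eqref{eq:condition} holds on $\Cof(G)$. Moreover $\Cont(G/L)\rtimes H$ is finite-dimensional, so crossed products of cell algebras lie in the bootstrap class. The conditions are therefore necessary.

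For sufficiency we treat both cases at once. Let $\mathcal C$ stand for $\Cof$ or $\Cell$, and suppose $A$ satisfies the corresponding conditions. We show by induction on $|H|$ that $\Res^G_HA\in\mathcal C(H)$ for all cyclic $H\leq G$. The case $H=1$ is clear.

Let $H\neq1$, and let $A_H\in\KK^H$ be the image of $e_H$ on $A\otimes U_H$. By \eqref{eq:condition} and Lemma~\ref{Lem:central}(b), $A_H$ is a retract of $(A\rtimes H)\otimes U_H$ with trivial action. So $A_H\in\mathcal C(H)$.

Bousfield localization in $\Cell(H)$ at the compact objects $\Cont(H/K)$, $K\lneq H$, gives a distinguished triangle
\[
X\longrightarrow\bbC\longrightarrow Y\longrightarrow X[1]
\]
in which $X$ belongs to the localizing subcategory they generate and $\KK^K_*(\bbC,Y)=0$ for all $K\lneq H$; see \cite[\S2]{Del10}. The restriction of $Y$ to a proper subgroup is a cell algebra which receives no nonzero map from the generators, so it is zero. Lemma~\ref{Lem:Euler} then gives
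\[
A\otimes Y\cong A_H\otimes Y\in\mathcal C(H).
\]
On the other hand, $A\otimes X$ belongs to the localizing subcategory generated by the objects $\Ind_K^H\Res^G_KA$ with $K\lneq H$, which lie in $\mathcal C(H)$ by induction. The triangle shows that $\Res^G_HA\in\mathcal C(H)$.

By Recollection~\ref{Rec:cell}, the unit $\bbC\in\KK^G$ lies in the localizing subcategory generated by the $\Cont(G/H)$ with $H$ cyclic. Hence $A$ lies in the one generated by the corresponding $\Ind_H^G\Res^G_HA$, and $A\in\mathcal C(G)$.
\end{proof}

\begin{Rem}
Integrally, the phantoms do not split off when $G\neq 1$. Suppose that $D\cong P\oplus N$ with $P\in\Cof(G)$ and $N$ a phantom, and let $\pi_P,\pi_N$ be the two projections. Take $H\leq G$ of prime order~$\ell$, put $t=\ell^2e_H(1-\varepsilon_{H,1})\in\Rep(H)[H]$, and use Proposition~\ref{Prop:trace} with $Q=\bbZ$. By Lemma~\ref{Lem:Euler}, $\tau(t\pi_N)\in\Rep(H)$ is divisible by every power of~$\ell$, so it is zero. By Theorem~\ref{Thm:intro-criterion} we have $t\pi_P\otimes U_H=0$, so $\tau(t\pi_P)$ vanishes in $\Rep(H)[1/\ell]$ and hence in $\Rep(H)$. But $\tau(t)=\ell(\ell-1)e_H\neq0$.
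\end{Rem}

\section{Application to compact Lie groups}
\label{sec:Lie}

In this section $G$ is a compact Lie group with identity component~$G_0$, and $\Cof(G)$ is defined as in~(Q3). The Green--Julg theorem and the universal property remain valid in this setting. We also use the isomorphism $A\rtimes G\cong(A\otimes\bbK(L^2G))^G$.

\begin{proof}[Proof of Theorem~\ref{Thm:intro-Lie}]
Suppose first that $F:=G/G_0$ is nontrivial. Let $N$ be a nonzero phantom for~$F$, and view it as a $G$-algebra. It remains nonzero in $\KK^G$. Indeed, the inflation map $\KK^F(N,N)\to\KK^G(N,N)$ has a left inverse, obtained by averaging the operator of a cycle and passing to the $G_0$-invariant submodule. It thus suffices to prove that $\KK^G(T\otimes B,N)=0$ for all generators $T\otimes B$ of $\Cof(G)$.

The algebra $T$ is a finite sum of algebras induced from actions of finite-index subgroups on matrix algebras, so it is dualizable with dual~$T^\op$. Hence
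\[
\KK^G(T\otimes B,N)\cong\KK\big(B,(T^\op\otimes N)\rtimes G\big).
\]
Let $\cH=L^2G\otimes\ell^2\mathbb N$, and consider the $F$-algebra $C:=(T^\op\otimes\bbK(\cH))^{G_0}$. Since $\cH\cong\cH\otimes\ell^2F$ as representations of~$G$, the crossed product $(T^\op\otimes N)\rtimes G$ is stably isomorphic to
\[
\big(T^\op\otimes\bbK(\cH)\otimes N\otimes\bbK(\ell^2F)\big)^G=\big(C\otimes N\otimes\bbK(\ell^2F)\big)^F\cong(C\otimes N)\rtimes F .
\]
Now $C$ is an algebra of compact operators, so it is of type~I and lies in $\Cell(F)$ by Recollection~\ref{Rec:cell}. The functor $(-\otimes N)\rtimes F$ sends each $\Cont(F/H)$ to an algebra Morita equivalent to $N\rtimes H\cong0$, so it vanishes on $\Cell(F)$. Therefore $N\notin\Cof(G)$.

Suppose now that $G$ is connected. Write $G=\widetilde G/Z$, where $Z$ is finite and central and $\widetilde G$ is the product of a torus and a simply connected compact group. By the theorem of Meyer and Nest~\cite{MN07}, the algebras with trivial action generate $\KK^{\widetilde G}$ as a localizing subcategory. Choose a finite-dimensional unitary representation $V$ of $\widetilde G$ in which every character of $Z$ occurs, and send a $\widetilde G$-algebra $A$ to the $G$-algebra
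\[
\Psi(A):=(A\otimes\End(V))^Z .
\]
This construction preserves homotopies, split extensions, suspensions, mapping cones and countable sums. By the choice of~$V$, it takes the stabilization maps of Recollection~\ref{Rec:KK} to inclusions of full invariant corners. So it induces a triangulated functor $\KK^{\widetilde G}\to\KK^G$ which preserves coproducts.

If $Z$ acts trivially on~$A$, then $\Psi(A)=A\otimes\End(V)^Z$. In particular $\Psi$ sends algebras with trivial action into $\Cof(G)$, and hence it sends all of $\KK^{\widetilde G}$ there. For a $G$-algebra~$A$, the object $\Psi(A)$ has the direct summand $A\otimes\End(V^Z)\cong A$. So $A\in\Cof(G)$.
\end{proof}

\begin{thebibliography}{BDM24}

\bibitem[AK18]{AK18}
Y.~Arano and Y.~Kubota.
A categorical perspective on the Atiyah--Segal completion theorem in KK-theory.
\emph{J. Noncommut. Geom.} 12, 2018.

\bibitem[AS21]{AS21}
Y.~Arano and A.~Skalski.
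On the Baum--Connes conjecture for discrete quantum groups with torsion and the quantum Rosenberg conjecture.
\emph{Proc. Amer. Math. Soc.} 149, 2021.

\bibitem[BD20]{BD20}
P.~Balmer and I.~Dell'Ambrogio.
\emph{Mackey 2-functors and Mackey 2-motives}.
European Mathematical Society, 2020.

\bibitem[BDM24]{BDM24}
S.~Bouc, I.~Dell'Ambrogio and R.~Martos.
A general Greenlees--May splitting principle.
arXiv preprint, May 2024.

\bibitem[BHV08]{BHV08}
B.~Bekka, P.~de~la~Harpe and A.~Valette.
\emph{Kazhdan's property (T)}.
Cambridge University Press, 2008.

\bibitem[BO08]{BO08}
N.~P. Brown and N.~Ozawa.
\emph{C*-algebras and finite-dimensional approximations}.
American Mathematical Society, 2008.

\bibitem[BuD26]{BuD26}
U.~Bunke and B.~Duenzinger.
$G$-categories, bootstrap classes and UCT.
arXiv:2609.28254, 2026.

\bibitem[Del10]{Del10}
I.~Dell'Ambrogio.
Tensor triangular geometry and KK-theory.
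\emph{J. Homotopy Relat. Struct.} 5, 2010.

\bibitem[Del14]{Del14}
I.~Dell'Ambrogio.
Equivariant Kasparov theory of finite groups via Mackey functors.
\emph{J. Noncommut. Geom.} 8, 2014.

\bibitem[Del22]{Del22}
I.~Dell'Ambrogio.
Green 2-functors.
\emph{Trans. Amer. Math. Soc.} 375, 2022.

\bibitem[DEM14]{DEM14}
I.~Dell'Ambrogio, H.~Emerson and R.~Meyer.
An equivariant Lefschetz fixed-point formula for correspondences.
\emph{Doc. Math.} 19, 2014.

\bibitem[GM95]{GM95}
J.~P.~C. Greenlees and J.~P. May.
Generalized Tate cohomology.
\emph{Mem. Amer. Math. Soc.} 113, 1995.

\bibitem[K\"oh10]{Koh10}
M.~K\"ohler.
\emph{Universal coefficient theorems in equivariant KK-theory}.
PhD thesis, G\"ottingen, 2010.

\bibitem[Mey00]{Mey00}
R.~Meyer.
Equivariant Kasparov theory and generalized homomorphisms.
\emph{K-Theory} 21, 2000.

\bibitem[Mey08]{Mey08}
R.~Meyer.
Homological algebra in bivariant K-theory and other triangulated categories.~II.
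\emph{Tbil. Math. J.} 1, 2008.

\bibitem[MN06]{MN06}
R.~Meyer and R.~Nest.
The Baum--Connes conjecture via localisation of categories.
\emph{Topology} 45, 2006.

\bibitem[MN07]{MN07}
R.~Meyer and R.~Nest.
An analogue of the Baum--Connes isomorphism for coactions of compact groups.
\emph{Math. Scand.} 100, 2007.

\bibitem[MNa24]{MNa24}
R.~Meyer and G.~Nadareishvili.
A universal coefficient theorem for actions of finite groups on C*-algebras.
arXiv preprint, 2024.

\bibitem[MNa26]{MNa26}
R.~Meyer and G.~Nadareishvili.
A universal coefficient theorem for actions of finite cyclic groups of squarefree order on C*-algebras.
arXiv:2604.12529, 2026.

\bibitem[Mor15]{Mor15}
D.~Witte Morris.
\emph{Introduction to arithmetic groups}.
Deductive Press, 2015.

\bibitem[Ska88]{Ska88}
G.~Skandalis.
Une notion de nucl\'earit\'e en K-th\'eorie (d'apr\`es J.~Cuntz).
\emph{K-Theory} 1, 1988.

\bibitem[Th\'e88]{The88}
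J.~Th\'evenaz.
Some remarks on $G$-functors and the Brauer morphism.
\emph{J. Reine Angew. Math.} 384, 1988.

\bibitem[Tho98]{Tho98}
K.~Thomsen.
The universal property of equivariant KK-theory.
\emph{J. Reine Angew. Math.} 504, 1998.

\bibitem[TW95]{TW95}
J.~Th\'evenaz and P.~Webb.
The structure of Mackey functors.
\emph{Trans. Amer. Math. Soc.} 347, 1995.

\bibitem[Voi17]{Voi17}
C.~Voigt.
On the structure of quantum automorphism groups.
\emph{J. Reine Angew. Math.} 732, 2017.

\end{thebibliography}

\end{document}
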